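\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The $k$-Error Linear Complexity of Random Sequences]{The $k$-Error Linear Complexity of Random Sequences over Finite Fields}
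\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve a problem of Niederreiter on the asymptotic behaviour of the $k$-error linear complexity of a random sequence of length $N$ over $\Fq$. For $1\le k\le(1-1/q-\varepsilon)N$ we show that it differs from $\frac12(N-\log_qV)$ by a random variable with uniformly exponential tails, where $V$ is the volume of a Hamming ball of radius $k$. This gives the expected value up to a bounded error. For all $k$, and also for multisequences, we prove an almost sure formula with a logarithmic error term.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $q$ be a prime power and let $\Fq$ be the field of order $q$. We regard an element $s=(s_0,\ldots,s_{N-1})$ of $\Fq^N$ as a sequence of length $N$ and write $\wt(s)$ for the number of its nonzero terms. Put
\[
V(N,k)=\sum_{j=0}^{k}\binom Nj(q-1)^j .
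\]
For $0\le\delta\le1-1/q$ let
\[
H_q(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta),
\]
and set $H_q(\delta)=1$ for larger $\delta$. Recall that $\log_qV(N,k)=NH_q(k/N)+O(\log N)$.

This paper is about the stability of linear recurrences. A monic polynomial $u=\sum_ju_jx^j\in\Fq[x]$ of degree $L$ \emph{generates} $s$ if $\sum_{j=0}^Lu_js_{i+j}=0$ for $0\le i<N-L$. The \emph{linear complexity} $L(s)$ is the least degree of a polynomial that generates $s$. A keystream of large linear complexity is still weak if a few changes make its complexity small. This led Ding, Xiao and Shan \cite{DXS} and Stamp and Martin \cite{SM} to the following measure.

\begin{definition}
The \emph{$k$-error linear complexity} of $y\in\Fq^N$ is
\[
L_k(y)=\min\{L(y-e):e\in\Fq^N,\ \wt(e)\le k\}.
\]
\end{definition}

For $k=0$ the behaviour of a uniformly random sequence is classical. The expected linear complexity is $N/2+O(1)$ (see Rueppel \cite{Rue}), and Niederreiter \cite{N88} proved that the first $N$ terms of almost every infinite sequence have linear complexity $N/2+O(\log N)$. The corresponding problem in the presence of errors is due to Niederreiter (see \cite{N03} and \cite{TQX}).

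\begin{question}\label{q:main}
What is the asymptotic behaviour of $L_k(y)$, and of its expected value, for a uniformly random $y\in\Fq^N$?
\end{question}

Counting functions and expected values for $L_k$ were studied by Niederreiter and Paschinger \cite{NP} and by Meidl and Niederreiter \cite{MN}. In particular it is known from this work that counting the sequences close to one of small complexity gives a lower bound. The closest earlier result on Question \ref{q:main} is that of Tan, Qi and Xu \cite{TQX}, who treated $q=2$. They showed that $L_k/N\to1/2$ almost surely when $k$ is fixed. When $k/N$ is a positive constant they obtained upper and lower bounds for the accumulation points of $L_k/N$. To our knowledge the limit in this case has not been determined, nor has the second term of the expected value for fixed $k$. Our main result says that the counting bound is correct to within a constant.

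\begin{theorem}\label{th:main}
For each $q$ and $\varepsilon>0$ there are constants $c,C>0$ with the following property. If $1\le k\le(1-1/q-\varepsilon)N$ and $y$ is uniform in $\Fq^N$, then for all $t\ge0$,
\[
\Pr\left(\left|L_k(y)-\frac{N-\log_qV(N,k)}{2}\right|>t\right)\le Ce^{-ct}.
\]
\end{theorem}

\begin{corollary}\label{cor:mean}
Uniformly for $1\le k\le(1-1/q-\varepsilon)N$, the variance of $L_k$ is bounded and
\[
\E L_k=\frac N2\bigl(1-H_q(k/N)\bigr)+\frac14\log_qk+O(1).
\]
In particular, $\E L_k=\frac N2-\frac k2\log_qN+O(1)$ when $k$ is fixed.
\end{corollary}

The question also makes sense for a \emph{multisequence} $y=(y_1,\ldots,y_m)$ with $y_i\in\Fq^N$. Its \emph{joint linear complexity} $L(y)$ is the least degree of a polynomial that generates every $y_i$, and $L_k(y)$ is the least value obtainable by changing at most $k$ of the $mN$ terms. Niederreiter and Wang \cite{NW} proved that $L(y)/N\to m/(m+1)$ almost surely. The measure $L_k(y)$ was introduced by Meidl, Niederreiter and Venkateswarlu \cite{MNV}, who gave lower bounds for its expected value.

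\begin{theorem}\label{th:as}
Fix $m\ge1$ and take $m$ infinite sequences whose terms are independent and uniform in $\Fq$. Let $y^{(N)}$ consist of the first $N$ terms of each. Almost surely, as $N\to\infty$,
\[
L_k(y^{(N)})=\frac{mN}{m+1}\left(1-H_q\Bigl(\frac{k}{mN}\Bigr)\right)+O(\log N)
\]
uniformly for $0\le k\le mN$. In particular, for a single sequence, $L_k(y^{(N)})/N$ tends to $(1-H_q(\delta))/2$ whenever $k/N\to\delta$.
\end{theorem}

Theorem \ref{th:as} is proved in Section \ref{sec:multi} as a case of a result on arbitrary sets of error patterns. That proof is short. It combines the second moment method, which is a standard tool for covering problems \cite{DP}, with the observation of Alon, Goldreich, H{\aa}stad and Peralta \cite{AGHP} that shift register sequences with irreducible feedback polynomial have small Fourier coefficients.

Removing the logarithm takes two further ingredients. In Section \ref{sec:diff} we estimate the number of ways of writing a given sequence as a difference of two sequences of complexity $L$. This suffices when $k/N$ is small. For larger $k$ we show in Section \ref{sec:spheres} that the autocorrelation of a Hamming sphere has, away from the origin, a majorant of comparable mass whose Fourier transform is very small. The use of such a test function follows the principle of Delsarte's linear programming bound \cite{Del}. Theorem \ref{th:main} is proved in Section \ref{sec:prob}.

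We write $A\ll B$ for $A=O(B)$. Implied constants, and the positive constants $c$ and $C$, depend only on $q$ and on whichever of $m,\varepsilon,\varepsilon_1$ are present. Their values may change from line to line.

\section{Differences of Linear Recurring Sequences}\label{sec:diff}
Let $\calP_n$ be the space of polynomials over $\Fq$ of degree less than $n$, and let $\calM_n$ be the set of monic polynomials of degree $n$. For $s\in\Fq^N$ and any polynomial $\xi=\sum_i\xi_ix^i$ put $\ip s\xi=\sum_{i<N}s_i\xi_i$. Fix a nontrivial additive character $\psi$ of $\Fq$. The Fourier transform of a function $F$ on $\Fq^N$ is
\[
\widehat F(\xi)=\sum_sF(s)\psi(\ip s\xi)\qquad(\xi\in\calP_N).
\]
For $u\in\calM_L$ with $L\le N$, let $C_u$ be the space of sequences generated by $u$. It has dimension $L$ and is the annihilator of $u\calP_{N-L}$, so
\begin{equation}\label{eq:Cu}
\widehat{\one_{C_u}}(\xi)=\begin{cases}q^L&\text{if }u\mid\xi,\\0&\text{otherwise.}\end{cases}
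\end{equation}

By a \emph{fraction} we mean a rational function $a/u$ with $u$ monic and $\deg a<\deg u$. Its \emph{order} is the degree of its denominator in lowest terms. It has an expansion $\sum_{i\ge0}s_ix^{-i-1}$, and we call $(s_0,\ldots,s_{N-1})$ its \emph{truncation}. The space $C_u$ consists of the truncations of the fractions $a/u$. The next lemma is well known.

\begin{lemma}\label{lem:unique}
Two fractions of orders at most $L_1$ and $L_2$ are equal if their first $L_1+L_2$ terms agree. If their denominators do not vanish at $0$, it is enough that some $L_1+L_2$ consecutive terms agree.
\end{lemma}
\begin{proof}
The terms of the difference satisfy a recurrence of order at most $L_1+L_2$. In the second case this recurrence can also be run backwards.
\end{proof}

For $1\le L\le N/2$ let $S_L=\{s\in\Fq^N:L(s)=L\}$. By Lemma \ref{lem:unique}, truncation identifies the fractions of order $L$ with $S_L$. A sequence with $L(s)\le L$ lies in $C_u$ for exactly $q^{L-L(s)}$ polynomials $u\in\calM_L$. Hence
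\[
\one_{S_L}=\sum_{u\in\calM_L}\one_{C_u}-q\sum_{u\in\calM_{L-1}}\one_{C_u}.
\]
If $\tau_j(\xi)$ denotes the number of divisors of $\xi$ in $\calM_j$, then \eqref{eq:Cu} gives
\begin{equation}\label{eq:SL}
\widehat{\one_{S_L}}=q^L(\tau_L-\tau_{L-1}),\qquad |S_L|=(1-1/q)q^{2L}.
\end{equation}

For nonempty sets $S,E\subseteq\Fq^N$ and $d\in\Fq^N$ define
\[
r_S(d)=|S\cap(S+d)|,\quad D_S(d)=r_S(d)-\frac{|S|^2}{q^N},\quad\rho_E(d)=\frac{r_E(d)}{|E|}.
\]
By Fourier inversion,
\begin{equation}\label{eq:D}
D_S(d)=q^{-N}\sum_{\xi\ne0}|\widehat{\one_S}(\xi)|^2\psi(\ip d\xi).
\end{equation}
Let $X_{S,E}(y)$ be the number of pairs $(s,e)\in S\times E$ with $s+e=y$. For uniform $y$, the variable $X=X_{S,E}(y)$ has mean $|S||E|q^{-N}$. Counting the solutions of $s-s'=e'-e$ gives
\begin{equation}\label{eq:moments}
\E X^2=\frac{|E|}{q^N}\sum_dr_S(d)\rho_E(d),\qquad \Var X=\frac{|E|}{q^N}\sum_dD_S(d)\rho_E(d).
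\end{equation}
We shall bound $D_{S_L}(d)$ in terms of the following invariant.

\begin{definition}
The \emph{rank} $R(d)$ of $d\in\Fq^N$ is the least integer $R\ge0$ for which there is a nonzero polynomial $\zeta$ of degree at most $R$ with $\ip d{x^i\zeta}=0$ for $0\le i<N-R$.
\end{definition}

Comparing the numbers of equations and unknowns shows that $R(d)\le\lceil N/2\rceil$. Only the zero sequence has rank $0$.

\begin{lemma}\label{lem:rank}
\begin{enumerate}[i)]
\item For $0\le\theta\le1$ and every integer $R\ge0$,
\[
\sum_{R(d)\le R}\theta^{\wt(d)}\le(1+(q-1)\theta)^{3R}.
\]
\item Let $s,s'\in S_L$ be the truncations of the fractions $a/u$ and $b/v$ of order $L$, and let $d=s-s'$. If $R(d)\le N-2L$, then $a/u-b/v$ has order at most $R(d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta$ be as in the definition of $R(d)$, made monic, and let $R_1$ be its degree. The first $N-R(d)+R_1$ terms of $d$ are generated by $\zeta$, so they agree with those of a fraction $z/\zeta$. By Lemma \ref{lem:unique}, a sequence of rank at most $R$ is therefore determined among such sequences by its first $2R$ and last $R$ terms. This proves i). In ii), the fractions $a/u-b/v$ and $z/\zeta$ agree in their first $2L+R_1$ terms, so they are equal.
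\end{proof}

The next proof uses the standard fact that the bias of a multilinear form cannot decrease when its variables are restricted to subspaces (see \cite{Lov}). We include the argument in the form we need.

\begin{lemma}\label{lem:bias}
Let $d\in\Fq^N$ and let $\ell\ge1$ be an integer with $125\ell\le R(d)$. Let $\phi$ be a nonzero polynomial of degree less than $2\ell$, and suppose that $n_1+n_2+n_3+n_4\ge N-3\ell$. If $f_i\in\calM_{n_i}$ are independent and uniform, then
\[
\bigl|\E\,\psi(\ip d{\phi f_1f_2f_3f_4})\bigr|\le3q^{-\ell}.
\]
\end{lemma}
\begin{proof}
We may assume that $n_1$ is the largest of the $n_i$. Since $N\ge250\ell-1$, we have $n_1\ge(N-3\ell)/4\ge60\ell$. Averaging first over $f_1$, we see that the left side is at most the probability $p$ that
\begin{equation}\label{eq:system}
\ip d{x^i\phi f_2f_3f_4}=0\qquad(0\le i<n_1).
\end{equation}
Suppose for a contradiction that $p>3q^{-\ell}$.

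For each $j\ge2$ with $n_j\ge\ell$, choose an integer $a_j$ in $[0,n_j-\ell]$. Adding $x^{a_j}g_j$ to $f_j$, where $g_j\in\calP_\ell$ is independent and uniform, does not change the distribution of $f_j$. With all other variables fixed, \eqref{eq:system} becomes an inhomogeneous linear system in $g_j$, which has no more solutions than the associated homogeneous system. So the probability of \eqref{eq:system} does not decrease if we replace these $f_j$ by $x^{a_j}g_j$, one at a time. Some $g_j$ vanishes with probability at most $3q^{-\ell}$. Hence, with $A=\sum a_j$, there is a nonzero polynomial $\zeta_A$ of degree less than $5\ell$ such that
\begin{equation}\label{eq:window}
\ip d{x^i\zeta_A}=0\qquad(A\le i<A+n_1).
\end{equation}
Here $A$ can be any integer between $0$ and $A^*=\sum_{j\ge2}\max(n_j-\ell,0)$. Note that $A^*\le3n_1$ and $A^*+n_1\ge N-6\ell$.

Put $A_j=\lfloor jA^*/6\rfloor$ for $0\le j\le6$, and let $\zeta$ be the product of the seven polynomials $\zeta_{A_j}$. Consecutive $A_j$ differ by at most $\lceil n_1/2\rceil$, and $30\ell\le\lfloor n_1/2\rfloor$. So for $0\le i\le N-36\ell$ the interval $[i,i+30\ell)$ lies in $[A_j,A_j+n_1)$ for some $j$. As $\zeta/\zeta_{A_j}$ has degree less than $30\ell$, it follows from \eqref{eq:window} that $\ip d{x^i\zeta}=0$. Since $\deg\zeta<35\ell$, we obtain $R(d)\le36\ell$, a contradiction.
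\end{proof}

We now come to the main estimate of this section.

\begin{proposition}\label{pr:diff}
For $1\le L\le N/2$ and all $d\in\Fq^N$,
\[
|D_{S_L}(d)|\ll N^2q^{2L-R(d)/125}.
\]
\end{proposition}
\begin{proof}
Put $\ell=\lfloor R(d)/125\rfloor$. By \eqref{eq:SL} and \eqref{eq:D} it is enough to prove, for $a,b\in\{L-1,L\}$, that
\begin{equation}\label{eq:tautau}
\Bigl|\sum_{\xi\ne0}\tau_a(\xi)\tau_b(\xi)\psi(\ip d\xi)\Bigr|\ll N^2q^{N-\ell}.
\end{equation}
A pair of monic divisors of $\xi$ can be written uniquely as $(gu',gv')$ with $g,u',v'$ monic, $\gcd(u',v')=1$ and $gu'v'\mid\xi$. Detect the coprimality with the M\"obius function $\mu$, writing $u'=fu$ and $v'=fv$. The sum in \eqref{eq:tautau} becomes
\[
\sum_{f\text{ monic}}\mu(f)\sum_{j,n}\ \sum_{\gamma\in\Fq^*}\ \sum_{g,u,v,\eta}\psi(\ip d{\gamma f^2guv\eta}).
\]
Here $g,u,v,\eta$ range over all monic polynomials of degrees $j$, $a-j-\deg f$, $b-j-\deg f$ and $n$ respectively. The pair $(j,n)$ ranges over the at most $N^2$ values for which these degrees are nonnegative and $\deg(f^2guv\eta)<N$.

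The innermost sum has at most $q^{N-2\deg f}$ terms. Since $\sum_{\deg f\ge\ell}q^{-2\deg f}\le2q^{-\ell}$, the polynomials $f$ of degree at least $\ell$ contribute $O(N^2q^{N-\ell})$. If $\deg f<\ell$, the innermost sum has modulus at most $3q^{N-2\deg f-\ell}$. This is trivial when the four degrees add up to less than $N-3\ell$, and otherwise it follows from Lemma \ref{lem:bias} with $\phi=\gamma f^2$. Summing over $f$ gives \eqref{eq:tautau}.
\end{proof}

\section{Multisequences}\label{sec:multi}
In this section each sequence may have its own set of permitted errors.

\begin{definition}
Let $B=B_1\times\cdots\times B_m$, where the $B_i$ are nonempty subsets of $\Fq^N$. For $y\in(\Fq^N)^m$ put $L_B(y)=\min_{e\in B}L(y-e)$. Set $n_i=N-\log_q|B_i|$ and
\[
\Lambda(B)=\max_{\emptyset\ne I\subseteq\{1,\ldots,m\}}\frac{1}{|I|+1}\sum_{i\in I}n_i.
\]
\end{definition}

\begin{theorem}\label{th:general}
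If $y$ is uniform in $(\Fq^N)^m$, then for all $t\ge0$,
\begin{align}
\Pr\bigl(L_B(y)\le\Lambda(B)-t\bigr)&\le q^{-2t},\label{eq:lower}\\
\Pr\bigl(L_B(y)>\Lambda(B)+\log_q(4mN)+1+t\bigr)&\le2^mq^{-2t}.\label{eq:upper}
\end{align}
\end{theorem}
\begin{proof}
Write $\Lambda=\Lambda(B)$, and let $I$ attain the maximum. If $L_B(y)\le L$ for an integer $0\le L\le N$, then there is $u\in\calM_L$ with $y_i\in C_u+B_i$ for all $i\in I$. The probability of this is at most $q^L\prod_{i\in I}q^{L-n_i}=q^{(|I|+1)(L-\Lambda)}$. This is the counting bound, and it proves \eqref{eq:lower}.

For \eqref{eq:upper} put $L=\lceil\Lambda+\log_q(4mN)+t\rceil$. We may assume that $L<N$. For irreducible $u,v\in\calM_L$ define
\[
a_i(u,v)=|B_i|^{-2}\sum_{\substack{\xi\ne0\\u\mid\xi,\ v\mid\xi}}|\widehat{\one_{B_i}}(\xi)|^2.
\]
A nonzero $\xi\in\calP_N$ has at most $N/L$ irreducible divisors in $\calM_L$. Together with Parseval's identity this gives
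\begin{equation}\label{eq:ai}
\sum_ua_i(u,u)\le\frac NLq^{n_i},\qquad\sum_va_i(u,v)\le\frac NLa_i(u,u).
\end{equation}
There are at least $q^L/(2L)$ irreducible polynomials in $\calM_L$. By Markov's inequality, those which satisfy $a_i(u,u)\le4mNq^{n_i-L}$ for every $i$ form a set $U$ with $|U|\ge q^L/(4L)$.

Let $F_{i,u}$ be the multiple of $X_{C_u,B_i}$ that has mean $1$, and put
\[
Z(y)=\frac1{|U|}\sum_{u\in U}\prod_{i=1}^mF_{i,u}(y_i).
\]
Then $\E Z=1$, and $Z(y)>0$ implies $L_B(y)\le L$. By \eqref{eq:Cu} and Parseval's identity, $\E F_{i,u}F_{i,v}=1+a_i(u,v)$. Therefore
\[
\Var Z=\sum_{I\ne\emptyset}\frac1{|U|^2}\sum_{u,v\in U}\ \prod_{i\in I}a_i(u,v).
\]
In the term indexed by $I$, apply the second inequality of \eqref{eq:ai} to one factor and the inequality $a_i(u,v)\le a_i(u,u)$ to the others. That term is then at most
\[
\frac N{L|U|}\prod_{i\in I}4mNq^{n_i-L}\le\bigl(4mNq^{\Lambda-L}\bigr)^{|I|+1}\le q^{-2t}.
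\]
Now \eqref{eq:upper} follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:as}]
Let $\Lambda$ be the main term in the theorem. At most $q^{(m+1)L}$ multisequences have joint linear complexity at most $L$, so
\[
\Pr(L_k\le L)\le q^{(m+1)L-mN}V(mN,k).
\]
This shows that $L_k\ge\Lambda-C\log N$ outside an event of probability $O(N^{-3})$. Next let each $B_i$ be the ball of radius $\lfloor k/m\rfloor$ about $0$. Then $L_k\le L_B$ and $\Lambda(B)=\Lambda+O(\log N)$. By \eqref{eq:upper}, $L_k\le\Lambda+C\log N$ outside an event of probability $O(N^{-3})$. Sum these probabilities over $k$ and $N$, and apply the Borel--Cantelli lemma.
\end{proof}

\begin{remark}
Taking $B_i$ to be a ball of radius $k_i$ in Theorem \ref{th:general} determines, to within $O(\log N)$, the variant from \cite{MNV} in which the $i$\textsuperscript{th} sequence may be changed in $k_i$ places.
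\end{remark}

\section{Intersections of Hamming Spheres}\label{sec:spheres}
Let $E_k$ be the set of sequences of weight exactly $k$. Write
\[
\sigma_k=|E_k|=\binom Nk(q-1)^k,\qquad\rho_k=\rho_{E_k},\qquad\delta=k/N.
\]
The ratio $\sigma_{k+1}/\sigma_k$ equals $(q-1)(N-k)/(k+1)$. Comparison with a geometric series shows that
\begin{equation}\label{eq:ball}
\sigma_k\le V(N,k)\ll\sigma_k\qquad\text{for }\delta\le1-1/q-\varepsilon.
\end{equation}

Let $d$ have weight $w$, and suppose that $e$ and $e-d$ both have weight $k$. Outside the support of $d$, say that $e$ has $a$ zero terms and $b$ nonzero terms. On the support of $d$, the number $i$ of positions where $e$ is zero equals the number of positions where $e$ agrees with $d$. Let $j=w-2i$ be the number of remaining positions. Counting the possible $e$, we find that
\begin{equation}\label{eq:terms}
\sigma_k\rho_k(d)=\sum\frac{(a+b)!}{a!\,b!}(q-1)^b\,\frac{(2i+j)!}{i!\,i!\,j!}(q-2)^j,
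\end{equation}
where $0^0=1$ and the sum is over the nonnegative solutions of
\[
a+b=N-w,\qquad2i+j=w,\qquad b+i+j=k.
\]
Each solution is determined by $i$.

\begin{lemma}\label{lem:decay}
For all $d\in\Fq^N$ we have
\begin{enumerate}[i)]
\item $\rho_k(d)\le(2\sqrt\delta)^{\wt(d)}$;
\item $\rho_k(d)\le(N+1)\theta^{\wt(d)}$, where $\theta=1-\bigl(\sqrt{1-\delta}-\sqrt{\delta/(q-1)}\bigr)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $e,e-d\in E_k$, then $e$ is nonzero in $i+j\ge w/2$ positions of the support of $d$. A uniform $e\in E_k$ is nonzero in $n$ given positions with probability at most $\delta^n$. This proves i).

Let $P$ be the product measure under which each term is $0$ with probability $1-\delta$ and takes each other value with probability $\delta/(q-1)$. The most likely weight is $k$, so $P(e)\ge1/((N+1)\sigma_k)$ for $e\in E_k$. Hence
\[
\frac{\rho_k(d)}{N+1}\le\sum_{e\in\Fq^N}\sqrt{P(e)P(e-d)}=\theta^{\wt(d)}.\qedhere
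\]
\end{proof}

For the rest of this section assume that $\varepsilon\le\delta\le1-1/q-\varepsilon$, that $\varepsilon_1>0$ is fixed, and that $N$ is large. Put
\[
T=\lceil\log^3N\rceil,\quad k'=k+T,\quad Q=\frac{(q-1)(1-\delta)}\delta,\quad\omega=2\delta-\frac{q\delta^2}{q-1}.
\]
Thus $\omega$ is the probability that two independent samples from $P$ differ in a given position. We have
\begin{equation}\label{eq:ratio}
1+c\le\sigma_{\kappa+1}/\sigma_\kappa\le Q\le C\qquad(k\le\kappa<k').
\end{equation}
We compare the spheres of radii $k$ and $k'$.

\begin{lemma}\label{lem:compare}
Let $w=\wt(d)$.
\begin{enumerate}[i)]
\item If $|w/N-\omega|\le1/T$, then $\rho_k(d)\ll(\sigma_k/\sigma_{k'})\rho_{k'}(d)$.
\item If $w\ge\varepsilon_1N$, then $\rho_k(d)\le e^{-cT}\rho_{k'}(d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are two moves that turn a term of \eqref{eq:terms} into a term with the same $w$ and with the radius increased by $1$. They are
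\[
\text{(I)}\ \ (a,b)\mapsto(a-1,b+1),\qquad\text{(II)}\ \ (i,j)\mapsto(i-1,j+2),
\]
and they multiply the term by
\[
\frac{(q-1)a}{b+1}\qquad\text{and}\qquad\frac{(q-2)^2i^2}{(j+1)(j+2)}
\]
respectively.

i) Define
\[
a_0=(1-\delta)^2N,\quad b_0=\frac{\delta^2N}{q-1},\quad i_0=\delta(1-\delta)N,\quad j_0=\frac{(q-2)\delta^2N}{q-1}.
\]
These numbers solve the equations below \eqref{eq:terms} with $\omega N$ in place of $w$. Also $(q-1)a_0/b_0=Q^2$, and $(q-2)i_0/j_0=Q$ when $q>2$.

Consider a nonzero term for the radius $k$. If $i\le i_0+N/T$, then $a\ge a_0-N/T$ and $b\le b_0+2N/T$. Applying move (I) $T$ times multiplies the term by at least $(Q^2(1-O(1/T)))^T\gg Q^{2T}$. If $i>i_0+N/T$, then $q>2$, because for $q=2$ a nonzero term has $i=w/2\le i_0+N/(2T)$. In this case $j\le j_0$, and applying move (II) $T$ times multiplies the term by at least
\[
\left(\frac{(q-2)i_0}{j_0+2T}\right)^{2T}\gg Q^{2T}.
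\]
Each term for the radius $k'$ arises at most twice in this way. Hence $\sigma_{k'}\rho_{k'}(d)\gg Q^{2T}\sigma_k\rho_k(d)$. Since $Q^T\ge\sigma_{k'}/\sigma_k$, assertion i) follows.

ii) Let $k\le\kappa<k'$ and $Q_\kappa=\sigma_{\kappa+1}/\sigma_\kappa$. We claim that, for a small constant $\eta>0$ and any nonzero term for the radius $\kappa$, one of the two multipliers exceeds $(1+\eta)Q_\kappa$. Otherwise
\[
(q-1)a\le(1+\eta)Q_\kappa(b+1),\qquad(q-2)i\le\sqrt{(1+\eta)Q_\kappa}\,(j+2).
\]
Add these and use the identity $(q-1)(a+i)=Q_\kappa(b+i+j+1)$ to get
\[
(Q_\kappa-1)i+\Bigl(Q_\kappa-\sqrt{(1+\eta)Q_\kappa}\Bigr)j\le\eta Q_\kappa N+O(1).
\]
By \eqref{eq:ratio}, for all small $\eta$ the left side is at least $c(2i+j)\ge c\varepsilon_1N$, with $c$ independent of $\eta$. This is impossible if $\eta$ is small enough, which proves the claim.

Start from the largest of the at most $N+1$ terms for the radius $k$ and apply the claim $T$ times. This gives $\rho_{k'}(d)\ge(1+\eta)^T\rho_k(d)/(N+1)$, and ii) follows because $T\ge\log^3N$.
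\end{proof}

For a function $G$ on $\Fq^N$ put $\|G\|=q^{-N}\sum_\xi|\widehat G(\xi)|$. This norm satisfies $\|G_1G_2\|\le\|G_1\|\,\|G_2\|$. Since $\widehat{\rho_k}\ge0$, we have $\|\rho_k\|=\rho_k(0)=1$. The next proposition shows that almost all of this norm can be removed if the small weights are ignored.

\begin{proposition}\label{pr:majorant}
There is a function $G\ge0$ on $\Fq^N$ such that $G(d)\ge\rho_k(d)$ whenever $\wt(d)\ge\varepsilon_1N$, and
\[
\sum_dG(d)\ll\sigma_k,\qquad\|G\|\le\exp(-c\log^3N).
\]
\end{proposition}
\begin{proof}
Let $W(d)=T(\wt(d)/N-\omega)$ and $\nu=\lceil2T\log Q/\log N\rceil$. With the constants $C$ and $c$ supplied by Lemma \ref{lem:compare}, define
\[
G=\rho_{k'}\cdot\left(C\frac{\sigma_k}{\sigma_{k'}}+e^{-cT}W^{2\nu}\right).
\]
Suppose that $\wt(d)\ge\varepsilon_1N$. Then $G(d)\ge\rho_k(d)$ by part i) of that lemma when $|W(d)|\le1$, and by part ii) when $|W(d)|>1$.

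The indicator function of $d_i\ne0$ has norm at most $2$, so $\|W\|\le3T$. Now $(3T)^{2\nu}=e^{o(T)}$, and $\sigma_k/\sigma_{k'}\le(1+c)^{-T}$ by \eqref{eq:ratio}. This gives the bound on $\|G\|$.

Let $e,e'$ be independent and uniform in $E_{k'}$. Then
\[
\sum_dG(d)=C\sigma_k+e^{-cT}\sigma_{k'}\,\E W(e-e')^{2\nu}.
\]
The pair $(e,e')$ is obtained from the product measure with parameter $k'/N$ by conditioning on an event of probability at least $(N+1)^{-2}$. Replacing $k$ by $k'$ changes $\omega$ by at most $2T/N$. So, by Hoeffding's inequality, $|W(e-e')|\le2TN^{-1/3}$ outside an event of probability at most $2(N+1)^2\exp(-2N^{1/3})$. We always have $|W|\le T$, and $\nu\ll\log^2N$. It follows that
\[
\E W(e-e')^{2\nu}\le2N^{-\nu/2}\le2Q^{-T}\le2\sigma_k/\sigma_{k'}.
\]
Hence $\sum_dG(d)\ll\sigma_k$.
\end{proof}

\section{Probability of Large $k$-Error Linear Complexity}\label{sec:prob}
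Throughout this section $N$ is large. Fix $\delta_0>0$, depending only on $q$, so small that
\[
2\sqrt{\delta_0}\le1/2\qquad\text{and}\qquad\bigl(1+2(q-1)\sqrt{\delta_0}\bigr)^3\le q^{1/500}.
\]
We first treat the case of few errors.

\begin{proposition}\label{pr:few}
Suppose that $1\le k\le\delta_0N$, $L\ge1$ and $N-2L\ge\frac12\log_qV(N,k)$. Then $X=X_{S_L,E_k}$ satisfies $\Var X\ll\E X$.
\end{proposition}
\begin{proof}
Put $\theta=2\sqrt{k/N}$ and $R_0=500\log_qN$, and write $r,D$ for $r_{S_L},D_{S_L}$. By \eqref{eq:SL}, \eqref{eq:moments} and Lemma \ref{lem:decay} i), and because $D\le r$, it suffices to prove that
\begin{equation}\label{eq:two}
\sum_{R(d)\ge R_0}|D(d)|\theta^{\wt(d)}+\sum_{R(d)<R_0}r(d)\theta^{\wt(d)}\ll q^{2L}.
\end{equation}
If $R(d)=R\ge R_0$, then $|D(d)|\ll q^{2L-R/250}$ by Proposition \ref{pr:diff}. By Lemma \ref{lem:rank} i) and the choice of $\delta_0$, the first sum is $O\bigl(q^{2L}\sum_Rq^{-R/500}\bigr)=O(q^{2L})$.

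We turn to the second sum. If $k\le N/\log^2N$, then $r(d)\le q^{2L}$ and Lemma \ref{lem:rank} i) bound it by
\[
q^{2L}\bigl(1+2q/\log N\bigr)^{3R_0}\ll q^{2L}.
\]
Suppose instead that $k>N/\log^2N$. Since $V(N,k)\ge2^k$, we then have $N-2L\ge R_0$. The term $d=0$ contributes at most $q^{2L}$. By Lemma \ref{lem:rank} ii), any other $d$ that contributes is the truncation of a reduced fraction $z/\zeta$ with $1\le\deg\zeta<R_0$. Moreover $z/\zeta=a/u-b/v$ for each pair of fractions counted by $r(d)$. There are two cases.

If $\zeta=x^i$, then $d$ is supported in its first $i$ positions, and $x^i$ divides $u$ or $v$. So $r(d)\le2q^{2L-i}$. As $\theta\le1/2$, such $d$ contribute at most
\[
2q^{2L}\sum_{i\ge1}\left(\frac{1+(q-1)\theta}{q}\right)^i\ll q^{2L}.
\]
If $\zeta$ is not a power of $x$, then $d$ cannot have $\deg\zeta$ consecutive zeros, since the expansion of $z/\zeta$ would then terminate. So $\wt(d)\ge N/R_0-1$. There are at most $q^{3R_0}$ such $d$, and they contribute at most $q^{2L+3R_0}2^{1-N/R_0}\ll q^{2L}$. This proves \eqref{eq:two}.
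\end{proof}

When $k$ is proportional to $N$ we pass to a dense subset of $S_L$.

\begin{lemma}\label{lem:subset}
Let $1\le L\le N/2$ and $K=\lceil8(1+\log N)\rceil$. Let $U$ be the set of $u\in\calM_L$ with $u(0)\ne0$ that have at most $K$ distinct irreducible factors. Let $S\subseteq S_L$ consist of the truncations of the reduced fractions with denominator in $U$. Then
\[
|S|\ge q^{2L}/8\qquad\text{and}\qquad|\widehat{\one_S}(\xi)|\le N^Kq^L\quad(\xi\ne0).
\]
\end{lemma}
\begin{proof}
At most $(1-1/q)q^{2L-1}$ fractions of order $L$ have a denominator divisible by $x$. By \eqref{eq:SL}, at least $(1-1/q)^2q^{2L}\ge q^{2L}/4$ do not. The average number of distinct irreducible factors of $u\in\calM_L$ is at most $\sum_{n\le L}1/n\le K/8$. So the bound on the number of factors excludes at most $q^L/8$ denominators, and hence at most $q^{2L}/8$ fractions.

By M\"obius inversion, $\one_S=\sum_{u\in U}\sum_{g\mid u}\mu(u/g)\one_{C_g}$. A given $g$ divides at most $q^{L-\deg g}$ members of $U$. By \eqref{eq:Cu}, $|\widehat{\one_S}(\xi)|$ is thus at most $q^L$ times the number of monic divisors of $\xi$ with at most $K$ distinct irreducible factors. Such a divisor is a product of at most $K$ prime powers dividing $\xi$, and there are fewer than $N$ of these prime powers.
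\end{proof}

\begin{proposition}\label{pr:many}
Suppose that $\varepsilon N\le k\le(1-1/q-\varepsilon)N$ and put $L=\lceil(N-\log_q\sigma_k)/2\rceil$. For every integer $j\ge0$,
\[
\Pr\bigl(L_{k+j}(y)>L\bigr)\ll e^{-cj}+e^{-cN}.
\]
\end{proposition}
\begin{proof}
We have $1\le\sigma_kq^{2L-N}\le q^2$, and both $L$ and $N-2L$ are at least $c_0N$ for a constant $c_0>0$. Take $S$ as in Lemma \ref{lem:subset} and let $X=X_{S,E_k}$. Then $\E X\ge1/8$. We first prove that $\E X^2\ll1$. By \eqref{eq:moments}, this amounts to
\begin{equation}\label{eq:goal}
\sum_dr_S(d)\rho_k(d)\ll q^{2L}.
\end{equation}
The term $d=0$ is at most $q^{2L}$. For the other terms we use Proposition \ref{pr:diff}, which gives
\begin{equation}\label{eq:rS}
r_S(d)\le r_{S_L}(d)\ll q^{2L}\bigl(q^{-c_0N}+N^2q^{-R(d)/125}\bigr).
\end{equation}
By Lemma \ref{lem:decay} ii) there is a constant $0<\theta<1$ with $\rho_k(d)\le(N+1)\theta^{\wt(d)}$. Choose a positive constant $c_1\le\min(c_0,1/2)$ so small that $(1+q\theta^n)^2\le q^{1/250}$ for $n\ge\lfloor1/(2c_1)\rfloor$. Then choose $\varepsilon_1>0$ with $H_q(\varepsilon_1)\le c_1/250$. We divide the nonzero $d$ into three classes.

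\emph{Small rank.} Let $1\le R\le c_1N$, and consider those $d$ of rank $R$ with $r_S(d)>0$. By Lemma \ref{lem:rank} ii), each is the truncation of a nonzero fraction of order at most $R$ whose denominator does not vanish at $0$. By Lemma \ref{lem:unique}, any $2R$ consecutive terms of $d$ determine it among such sequences, and these terms are not all zero. Take $n=\lfloor N/(2R)\rfloor$ disjoint blocks of $2R$ consecutive positions, and let $w_1,\ldots,w_n$ be the weights of $d$ on them. The inequality of arithmetic and geometric means gives $\theta^{\wt(d)}\le\frac1n\sum_i\theta^{nw_i}$. Summing over the $d$ under consideration,
\[
\sum_d\theta^{\wt(d)}\le(1+q\theta^n)^{2R}-1\le2Rq\,\theta^nq^{R/250}.
\]
By \eqref{eq:rS}, the total contribution of this class to \eqref{eq:goal} is
\[
\ll q^{2L}N^4\sum_{1\le R\le c_1N}\theta^{N/(2R)}q^{-R/250}\ll q^{2L}N^5e^{-c\sqrt N}.
\]

\emph{Large rank and small weight.} At most $q^{H_q(\varepsilon_1)N}$ sequences have weight less than $\varepsilon_1N$. By \eqref{eq:rS}, those with $R(d)>c_1N$ contribute $O(q^{2L}N^2q^{-c_1N/250})$.

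\emph{Large weight.} Let $G$ be given by Proposition \ref{pr:majorant}. Since $r_S$ and $G$ are nonnegative, the sequences of weight at least $\varepsilon_1N$ contribute at most $\sum_dr_S(d)G(d)$. By \eqref{eq:D} and Lemma \ref{lem:subset},
\begin{align*}
\sum_dr_S(d)G(d)&=\frac{|S|^2}{q^N}\sum_dG(d)+q^{-N}\sum_{\xi\ne0}|\widehat{\one_S}(\xi)|^2\,\widehat G(\xi)\\
&\ll q^{4L-N}\sigma_k+q^{2L}N^{2K}\|G\|.
\end{align*}
This is $O(q^{2L})$, because $N^{2K}=\exp(O(\log^2N))$ while $\|G\|\le\exp(-c\log^3N)$. The proof of \eqref{eq:goal} is complete.

We now use the $j$ additional errors to reduce the variance. Let $z$ be a sum of $j$ independent random sequences, each obtained by placing a uniform element of $\Fq$ in a uniform position and zeros elsewhere. Put $Y(y)=\E_zX(y-z)$. Then $\E Y=\E X\ge1/8$, and $Y(y)>0$ implies $L_{k+j}(y)\le L$. Write $\wt(\xi)$ for the number of nonzero coefficients of $\xi$. By Parseval's identity,
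\[
\Var Y=q^{-2N}\sum_{\xi\ne0}|\widehat X(\xi)|^2\bigl(1-\wt(\xi)/N\bigr)^{2j}.
\]
Choose $\varepsilon_2>0$ with $H_q(\varepsilon_2)\le c_0$. The terms with $\wt(\xi)\ge\varepsilon_2N$ add up to at most $e^{-2\varepsilon_2j}\,\E X^2$. There are at most $q^L$ other terms. By Lemma \ref{lem:subset}, each of them is at most
\[
q^{-2N}\sigma_k^2N^{2K}q^{2L}\le N^{2K}q^{4-2L}.
\]
Thus $\Var Y\ll e^{-cj}+e^{-cN}$, and Chebyshev's inequality finishes the proof.
\end{proof}

We can now answer Question \ref{q:main} in the form stated in the introduction.

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $2\varepsilon\le\delta_0$ and that $N$ is large. Put $\Lambda=\frac12(N-\log_qV(N,k))$. Apply Theorem \ref{th:general} with $m=1$ and with $B$ the ball of radius $k$. The lower tail is given by \eqref{eq:lower}. For $t\ge4\log_qN$, inequality \eqref{eq:upper} gives $\Pr(L_k>\Lambda+t)\le2q^{-t}$. As this probability is nonincreasing in $t$, it remains to bound it by $O(e^{-ct})$ for $0\le t\le\frac18\log_qN$. The intermediate values of $t$ are then covered by reducing $c$.

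Suppose that $k\le\delta_0N$, and let $L=\lfloor\Lambda+t\rfloor$. Since $V(N,k)\ge N$, the hypotheses of Proposition \ref{pr:few} hold. By \eqref{eq:SL} and \eqref{eq:ball}, the variable $X$ of that proposition has $\E X\gg q^{2t}$. Therefore
\[
\Pr(L_k>\Lambda+t)\le\Pr(X=0)\le\frac{\Var X}{(\E X)^2}\ll q^{-2t}.
\]

Suppose that $k>\delta_0N$. The ratios $\sigma_{\kappa+1}/\sigma_\kappa$ are bounded for $\kappa\ge\varepsilon N$. By \eqref{eq:ball} there is thus a constant $C_1\ge1$ such that
\[
\lceil(N-\log_q\sigma_{k-j})/2\rceil\le\Lambda+C_1(j+1)\qquad(0\le j\le\varepsilon N).
\]
For $t<C_1$ there is nothing to prove. Otherwise take $j=\lfloor t/C_1\rfloor-1$ and apply Proposition \ref{pr:many} with $k-j$ in place of $k$. This yields
\[
\Pr(L_k>\Lambda+t)\ll e^{-cj}+e^{-cN}\ll e^{-ct},
\]
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
Integrating the tail bound shows that $\E(L_k-\Lambda)^2\ll1$. By \eqref{eq:ball} and Stirling's formula,
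\[
\log_qV(N,k)=NH_q(k/N)-\tfrac12\log_qk+O(1).
\]
For fixed $k$ we also have $NH_q(k/N)=k\log_qN+O(1)$.
\end{proof}

\begin{remark}
The bounded error term has been proved for a single sequence and for $k/N$ bounded away from $1-1/q$. For $k/N$ tending to $1-1/q$, and for multisequences, we obtain only the logarithmic error term of Section \ref{sec:multi}. We have not determined the distribution of the bounded fluctuation in Theorem \ref{th:main}.
\end{remark}

\end{document}
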